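\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Classification of four-component systems of conservation laws with third-order Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to complex reciprocal transformations, all four-component systems of conservation laws that have distinct characteristic speeds and a non-degenerate third-order Hamiltonian structure. This solves the case $n=4$ of a problem of Ferapontov, Pavlov and Vitolo, and completes the partial classification of Ferapontov and Manivel. The main step is to show that the space of 2-forms attached to a system without Riemann invariants is annihilated by a non-zero endomorphism, unique up to scale. Apart from three isolated cases, such systems correspond to plane schemes of length six, to four-dimensional Frobenius algebras, or to pencils of binary cubics. The remaining systems are diagonal or extend the WDVV system. We give an exact equivalence criterion in every case.
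\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Systems of conservation laws and spaces of 2-forms}

We call a system of conservation laws
\begin{equation}\label{sys}
u^i_t=(V^i(\mathbf u))_x,\qquad i=1,\dots,n,
\end{equation}
{\it Hamiltonian} if it admits a Hamiltonian operator of the form
$$
P^{ij}=\partial_x\,(g^{ij}\partial_x+c^{ij}_ku^k_x)\,\partial_x,\qquad \det g\neq0 .
$$
Put $u^i=b^i_x$, so that $b^i_t=V^i(\mathbf b_x)$, and let $W$ be the vector space with coordinates $b^1,\dots,b^n,x,t$. Graphs of solutions are tangent to the planes
$$
L_{\mathbf u}=\langle w_x,w_t\rangle,\qquad w_x=\partial_x+u^i\partial_{b^i},\quad w_t=\partial_t+V^i\partial_{b^i}.
$$
These planes form the line congruence in $\PP(W)$ introduced by Agafonov and Ferapontov \cite{AF1}. Reciprocal transformations and affine changes of $\mathbf u$ act on congruences as the group $PGL(W)$. Systems related in this way are called {\it equivalent}.

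Our starting point is the following result of Ferapontov, Pavlov and Vitolo \cite{FPV}. System (\ref{sys}) is Hamiltonian if and only if there are constant 2-forms $A^1,\dots,A^n$ on $W$, vanishing on all $L_{\mathbf u}$, such that the matrix $\psi^\gamma_k=A^\gamma(w_x,\partial_{b^k})$ is non-degenerate and
\begin{equation}\label{rel}
\phi_{\beta\gamma}A^\beta\wedge A^\gamma=0
\end{equation}
for a non-degenerate symmetric matrix $\phi$. The operator is determined by the metric $g_{ij}=\phi_{\beta\gamma}\psi^\beta_i\psi^\gamma_j$. We write $H=\langle A^1,\dots,A^n\rangle$ and call any symmetric solution $\phi$ of (\ref{rel}) a {\it relation} on $H$.

As in the three-component classification of \cite{FPV}, we work over $\C$ and consider {\it strictly hyperbolic} systems. Here this means that the characteristic speeds are distinct at a generic point.

\subsection{Known classification results}

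By \cite{FPV}, Hamiltonian systems with $n=2$ are linearisable, and those with $n=3$ are linearisable or equivalent to the WDVV system
\begin{equation}\label{wdvv}
u^1_t=u^2_x,\qquad u^2_t=u^3_x,\qquad u^3_t=((u^2)^2-u^1u^3)_x .
\end{equation}
Explicit families of fluxes for $n\le3$ are listed in \cite{LLOV}. Finding normal forms for $n=4$ was posed as an open problem in \cite{FPV}. Four-component operators were classified in \cite{FPV16}, but that list does not decide which of the associated systems are strictly hyperbolic, or which are equivalent.

The closest work is that of Ferapontov and Manivel \cite{FM}. They studied the variety $\mathcal V$ of four-dimensional spaces $H$ whose relation is non-degenerate and unique up to scale. They showed that $\mathcal V$ is irreducible of dimension 38, and that its generic point comes from a determinantal representation of the {\it characteristic} cubic surface $\{\mathrm{Pf}=0\}\subset\PP(H)$. The relation is then the Schur quadric, see \cite{DK}. They also classified the spaces with reducible characteristic surface and parametrised those with a particular ruled surface. The other singular irreducible surfaces were left unclassified, and systems with Riemann invariants lie outside $\mathcal V$.

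In this paper we give the full classification for $n=4$. In particular, we find all $PGL(W)$-orbits in $\mathcal V$.

\subsection{Structure of four-component systems}

From now on $n=4$ and $\dim W=6$. A plane $L\subset W$ is {\it isotropic} if all forms of $H$ vanish on it. For $w\in L$ we then have the map
$$
T_w:H\to(W/L)^*,\qquad A\mapsto\iota_wA .
$$
We call $L$ {\it regular} if the binary quartic $\chi_L(w)=\det T_w$ has four distinct roots. Differentiating $A^\gamma(w_x,w_t)=0$ with respect to $\mathbf u$ gives
$$
\chi_{L_{\mathbf u}}(\alpha w_x+\beta w_t)=\det\psi\cdot\det(\alpha\delta^i_j+\beta\,\partial V^i/\partial u^j),
$$
so regularity expresses strict hyperbolicity. A four-dimensional space $H\subset\Lambda^2W^*$ is {\it admissible} if it has a non-degenerate relation and a regular plane. Equivalence classes of strictly hyperbolic Hamiltonian systems are in bijection with $GL(W)$-orbits of admissible spaces (Section \ref{sec:riem}).

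A 2-form is {\it decomposable} if it has rank two. A space of 2-forms is {\it free} if it contains no decomposable form.

\begin{theorem}\label{ThR}
The number of Riemann invariants of a strictly hyperbolic Hamiltonian system equals the number of decomposable forms in $H$, counted up to scale. This number is $0$, $1$ or $4$, and the space of relations has dimension $1$, $2$ or $4$, respectively.
\end{theorem}

\begin{theorem}\label{ThH}
Every free four-dimensional space with a non-degenerate relation is admissible. Consequently, $\mathcal V$ is the set of free admissible spaces.
\end{theorem}

Let $\mathcal X$ be the cone of traceless $X\in\mathrm{End}\,W$ whose square is scalar. For any $X\in\mathrm{End}\,W$ put
$$
M_X=\{A\in\Lambda^2W^*:\ A(Xv,w)+A(v,Xw)=0\ \text{ for all } v,w\}.
$$

\begin{theorem}\label{ThX}
{\rm(i)} If $X\in\mathcal X$ has rank at least two, then every free four-dimensional subspace of $M_X$ is admissible.

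{\rm(ii)} Every free admissible space lies in $M_X$ for a non-zero $X\in\mathrm{End}\,W$, unique up to scale. This $X$ belongs to $\mathcal X$ and has rank at least two.
\end{theorem}

These theorems are proved in Sections \ref{sec:riem}--\ref{sec:sym}.

\subsection{Examples}\label{sec:ex}

We write $\{f,g\}=f_xg_t-f_tg_x$. A space $H$ is specified by four linear equations among the brackets of six linear coordinates on $W$, with $\{f,g\}$ standing for $df\wedge dg$. To obtain (\ref{sys}), take two generic linear functions as $x,t$ and solve for the $t$-derivatives of the other four coordinates; these derivatives enter linearly.

\medskip\noindent{\bf Example 1.} Let $0\le k\le4$ and let $\lambda_1,\dots,\lambda_k$ be distinct constants. Take
$$
\{f_i,g_i\}=0\quad(i=1,\dots,4),\qquad\text{where}\quad
\sum_{i}f_i=0,\quad \sum_{i\le k}\lambda_if_i+\sum_{i>k}g_i=0 .
$$
The case $k=4$ gives the linear systems.

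\medskip\noindent{\bf Example 2.} For a non-zero binary quartic $\sum c_ks_1^{4-k}s_2^k$, take
\begin{gather}
\{y_0,y_3\}=3\{y_1,y_2\},\quad \{y_0,y_4\}=2\{y_1,y_3\},\quad \{y_1,y_4\}=3\{y_2,y_3\},\label{trans}\\
\{v,\ c_0y_0+\dots+c_4y_4\}=0.\nonumber
\end{gather}
The substitution $(y_0,\dots,y_4)=(t,x,\frac23b^1,-2b^2,4b^3)$ turns (\ref{trans}) into (\ref{wdvv}).

\medskip\noindent{\bf Example 3.} Let $Z\subset\PP^2$ be a scheme of length six, possibly non-reduced, which lies on no conic and meets every line in length at most two. The cubics through $Z$ have a basis $f_1,\dots,f_4$ with three linear syzygies $\sum_\alpha N_{j\alpha}(p)f_\alpha(p)=0$. In the coordinates $p_1,p_2,p_3,q_1,q_2,q_3$, take
$$
\sum_{j=1}^3\{N_{j\alpha}(p),q_j\}=0,\qquad\alpha=1,\dots,4 .
$$
Exchanging $p$ and $q$ gives a system of the same kind. We denote its scheme by $Z^\vee$; this is the Gale transform of $Z$, see \cite{EP}.

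\medskip\noindent{\bf Example 4.} In the same coordinates, take
$$
\{p_i,q_j\}=\{p_j,q_i\},\qquad \textstyle\sum_i\{p_i,q_i\}=0 .
$$
Let $Y$ be the $2\times3$ matrix with rows $(p+q)/2$ and $(p-q)/(2\sqrt{-1})$. The equations say that $Y_xY_t^{T}$ and $Y_x^{T}Y_t$ are symmetric. Thus this is the integrable system of \cite{AF3}, whose matrix form in \cite[Example 3]{FPV} is $Y_t=aY_xY_x^{T}Y_x+bY_x$.

\medskip\noindent{\bf Example 5.} Let $(\F,\tau)$ be a four-dimensional commutative Frobenius algebra: $\F$ is unital, and the kernel $E$ of the linear form $\tau$ contains no non-zero ideal. Choose a basis $v,v',v''$ of $E$ with $v$ invertible. Take the $\F$-valued equation
\begin{equation}\label{frob}
\{p,q\}=v^{-1}\{x,t\},\qquad p\in E,\quad q=yv+xv'+tv'' .
\end{equation}
The possible algebras are
\begin{gather*}
\C^4,\qquad \C^2\oplus\C[z]/(z^2),\qquad \C\oplus\C[z]/(z^3),\qquad \C[z]/(z^2)\oplus\C[z]/(z^2),\\
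\C[z]/(z^4),\qquad \C[z_1,z_2]/(z_1^2,z_2^2).
\end{gather*}
Let $r_j$ be the value of $\tau$ on the unit of the $j$-th local summand. It is non-zero if that summand is $\C$, and arbitrary otherwise.

\medskip\noindent{\bf Example 6.} For coprime binary cubics $F_1,F_2$, take
$$
\{F_1(\partial_x,\partial_t)f,\ F_2(\partial_x,\partial_t)f\}=1 .
$$
In the variables $(u^1,\dots,u^4)=(f_{xxxx},f_{xxxt},f_{xxtt},f_{xttt})$ this fourth-order equation has the form
\begin{equation}\label{chain}
u^1_t=u^2_x,\qquad u^2_t=u^3_x,\qquad u^3_t=u^4_x,\qquad u^4_t=(V^4(\mathbf u))_x .
\end{equation}
For instance, $F_1=s_1^3$, $F_2=s_2^3$ give
$$
V^4=\frac{1+u^2u^4}{u^1},\qquad g=2\,du^1du^3+(du^2)^2-(u^1du^4-u^4du^1)^2 .
$$

\medskip\noindent{\bf Example 7.} The two systems (\ref{chain}) found in \cite[Example 4]{FPV}, with
$$
\text{(a)}\ \ V^4=(u^2)^2-u^1u^3,\qquad\qquad \text{(b)}\ \ V^4=(u^3)^2-u^2u^4+u^1 .
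$$

\subsection{Classification results}

The next two theorems are the main result of the paper. They include the assertion that all systems of Section \ref{sec:ex} are Hamiltonian and strictly hyperbolic.

\begin{theorem}\label{ThA}
Up to equivalence, the strictly hyperbolic four-component Hamiltonian systems without Riemann invariants are exactly those of Examples 3--7. Systems from different examples are inequivalent, and so are the two systems of Example 7. Within one example, two systems are equivalent if and only if:
\begin{itemize}
\item Example 3: the scheme $Z'$ is projectively equivalent to $Z$ or to $Z^\vee$;
\item Example 5: there is an isomorphism of the algebras under which the tuples $(r_j^3)$ agree up to a common non-zero factor;
\item Example 6: the pencils $\langle F_1,F_2\rangle$ are $GL_2$-equivalent.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ThB}
Up to equivalence, the strictly hyperbolic four-component Hamiltonian systems with Riemann invariants are exactly those of Example 1 (four invariants) and Example 2 (one invariant). In Example 1 a complete invariant is $k$, together with the set $\{\lambda_i\}$ up to M\"obius transformations when $k=4$. In Example 2 a complete invariant is the $GL_2$-orbit of the quartic.
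\end{theorem}

The proofs are in Sections \ref{sec:A} and \ref{sec:B}.

\medskip\noindent{\bf Remark.} Examples 3, 5 and 6 have four, three and one moduli. The generic member of Example 3 is the generic case of \cite{FM}. The spaces of Examples 4, 6 and 7 have reducible characteristic surfaces, so as spaces of forms they belong to the case treated there. All systems of Example 5 with $\F=\C^4$ have the same characteristic surface, Cayley's four-nodal cubic, which therefore carries three moduli of systems. Example 6 also shows that the list of Hamiltonian systems (\ref{chain}) in \cite{FPV}, which consists of Example 7, has to be enlarged. Finally, Example 1 with $k\le3$ gives diagonalisable Hamiltonian systems that are not linearisable; there are none for $n\le3$.

\section{Proofs}

\subsection{Riemann invariants: proof of Theorem \ref{ThR}}\label{sec:riem}

We first normalise $H$ at a regular plane. From here on all sums are written explicitly.

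\begin{lemma}\label{local}
Let $L$ be a regular plane of an admissible space $H$, and let $x,t$ be a generic pair of linear functions. There are a basis $e^1,\dots,e^4$ of the annihilator of $L$ and a basis of $H$ of the form
\begin{equation}\label{nf}
\begin{gathered}
A^i=\theta^i\wedge e^i+\Omega^i,\qquad \theta^i=dx+\lambda_i\,dt-a^i,\\
a^i=\sum_{j\ne i}a^i_je^j,\qquad \Omega^i=\sum_{j<k,\ j,k\neq i}(\lambda_j-\lambda_k)\,s_{ijk}\,e^j\wedge e^k ,
\end{gathered}
\end{equation}
where the $\lambda_i$ are distinct, the four constants $s_{ijk}$ are totally symmetric, and
\begin{equation}\label{quad}
\textstyle\sum_i e^i\wedge a^i\wedge\Omega^i=0 .
\end{equation}
Conversely, such data define an admissible space with the relation $\sum A^i\wedge A^i=0$. Every relation on it is diagonal, $\phi=\mathrm{diag}(\phi_i)$, and $\phi_i=\phi_j=\phi_k$ whenever $s_{ijk}\ne0$.
\end{lemma}

\begin{proof}
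Let $\partial_x,\partial_t$ be the basis of $L$ dual to $dx,dt$. The operator $T_{\partial_x}^{-1}T_{\partial_t}$ has distinct eigenvalues $\lambda_i$. Its eigenvectors are
$$
A^i=(dx+\lambda_i\,dt)\wedge e^i+\Psi^i,\qquad \Psi^i=\sum_{j<k}\Psi^i_{jk}\,e^j\wedge e^k .
$$
The terms of (\ref{rel}) containing $dx\wedge dt$ give $(\lambda_i-\lambda_j)\phi_{ij}=0$, so $\phi$ is diagonal. The other terms give
$$
\sum\phi_i\,e^i\wedge\Psi^i=0,\qquad \sum\phi_i\lambda_i\,e^i\wedge\Psi^i=0,\qquad \sum\phi_i\,\Psi^i\wedge\Psi^i=0 .
$$
The first two equations say that, for distinct $i,j,k$, the triple $(\phi_i\Psi^i_{jk},\phi_j\Psi^j_{ki},\phi_k\Psi^k_{ij})$ is a multiple of $(\lambda_j-\lambda_k,\lambda_k-\lambda_i,\lambda_i-\lambda_j)$. Rescale $A^i$ and $e^i$ so that a given non-degenerate relation has all $\phi_i=1$. Then $\Psi^i=e^i\wedge a^i+\Omega^i$, and the third equation becomes (\ref{quad}). The same computation proves the converse and the last assertion.
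\end{proof}

Take $e^i=db^i$, so that $L=L_0$. Solving $A^i(w_x,w_t)=0$ gives
\begin{equation}\label{flux}
V^i=\lambda_iu^i+\sum_{j<k}(\lambda_j-\lambda_k)\Psi^i_{jk}u^ju^k+O(\mathbf u^3).
\end{equation}
Suppose a 2-form vanishes on all $L_{\mathbf u}$. Modulo $H$ it can be written as $\kappa\,dx\wedge dt+\sum\kappa_i\,dt\wedge e^i+\sum_{j<k}\kappa_{jk}\,e^j\wedge e^k$. Its value on $(w_x,w_t)$ is
$$
\kappa-\sum\kappa_iu^i+\sum_{j<k}\kappa_{jk}(\lambda_k-\lambda_j)u^ju^k+O(\mathbf u^3),
$$
so all coefficients vanish. Hence $H$ consists of all 2-forms vanishing on the congruence. Conversely, where $\det\psi\ne0$ the plane $L_{\mathbf u}$ is the only isotropic plane through $w_x$, so $H$ determines the congruence. This establishes the bijection between classes of systems and orbits of admissible spaces.

\begin{proof}[Proof of Theorem \ref{ThR}]
If $\sum c_iA^i$ is decomposable, then $(c_ic_j)$ is a relation and is therefore diagonal. Thus the decomposable forms in $H$ are the multiples of those $A^i$ for which $\Omega^i=0$.

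Let $\ell^i$ and $\rho_i$ be dual bases of left and right eigenvectors of the Jacobian matrix of $V$. The $i$-th characteristic field has a Riemann invariant if and only if $\ell^i([\rho_j,\rho_k])=0$ for all distinct $j,k\neq i$. Differentiating the eigenvector equations gives
$$
\ell^i([\rho_j,\rho_k])=\Big(\frac1{\lambda_k-\lambda_i}-\frac1{\lambda_j-\lambda_i}\Big)\,\ell^i\big(V''(\rho_j,\rho_k)\big).
$$
By (\ref{flux}), at $L$ this is a non-zero multiple of $s_{ijk}$. Equivalences preserve the characteristic directions, and $L$ is an arbitrary regular plane. The first assertion follows.

It remains to apply the last assertion of Lemma \ref{local}. If all $s_{ijk}$ vanish, there are four decomposable forms and every diagonal $\phi$ is a relation. If only $s_{123}$ is non-zero, the only decomposable form is $A^4$ and the relations are $\mathrm{diag}(\phi_1,\phi_1,\phi_1,\phi_4)$. If two of the $s_{ijk}$ are non-zero, their index sets overlap and cover $\{1,2,3,4\}$. Then $H$ is free and all $\phi_i$ are equal.
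\end{proof}

\subsection{Strict hyperbolicity: proof of Theorem \ref{ThH}}

A relation of rank $r$ is a non-degenerate relation on a unique $r$-dimensional subspace, which we call its {\it support}. Recall that a non-zero 2-form $A$ is decomposable if $\xi\wedge A=0$ for some 1-form $\xi\neq0$.

\begin{lemma}\label{free}
Let $H'\subset\Lambda^2W^*$ be free.
\begin{itemize}
\item[\rm(a)] Two independent forms of $H'$ have a common kernel of dimension at most one.
\item[\rm(b)] If $H'$ is a pencil of forms of rank four, their kernels span a space of dimension at least four.
\item[\rm(c)] If $H'$ has a non-degenerate relation, then $\dim\iota_wH'\ne1$ for all $w\in W$.
\item[\rm(d)] A non-zero relation on $H'$ has rank at least three. If the rank is three, the forms of its support have a common kernel vector.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every pencil in $\Lambda^2\C^4$ meets the Pl\"ucker quadric.

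(b) Suppose the kernels lie in a three-dimensional space $\Pi$. The maps $\Pi\to W^*$, $w\mapsto\iota_wA$, form a linear space of maps of rank at most one. They therefore share a two-dimensional kernel or a one-dimensional image. The first case contradicts (a). In the second, $\iota_wA=\ell_A(w)\xi$ for $w\in\Pi$, and $\xi|_\Pi=0$ by skew-symmetry. The restrictions of the forms to $\ker\xi$ descend to the plane $\ker\xi/\Pi$. Hence some non-zero $A\in H'$ vanishes on $\ker\xi$ and is decomposable, a contradiction.

(c) Let $A^\beta$ be a basis of $H'$. The forms $B^\beta=\sum_\gamma\phi_{\beta\gamma}A^\gamma$ are another basis, and contracting the relation with $w$ gives
\begin{equation}\label{contr}
\textstyle\sum_\beta\iota_wA^\beta\wedge B^\beta=0 .
\end{equation}
If $\iota_wH'=\langle\xi\rangle$, then $\xi\wedge B=0$ for some non-zero $B\in H'$, which is impossible.

(d) A relation of rank one gives a decomposable form. Let the rank be $r=2$ or $3$. The Pfaffian has a zero on the support, so the support has a basis $A^1,\dots,A^r$ with $A^1$ of rank four. If $r=2$, then (c) gives $\ker A^1\subset\ker A^2$, contrary to (a).

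Let $r=3$ and suppose there is no common kernel vector. For $0\ne w\in\ker A^1$ the forms $\xi_2=\iota_wA^2$ and $\xi_3=\iota_wA^3$ are independent by (c). By (\ref{contr}), the pencil $\langle B^2,B^3\rangle$ vanishes on the four-dimensional space $\{\xi_2=\xi_3=0\}$. Its non-zero members thus have rank four, with kernels in this space. By (b) the kernels span the space, which is therefore independent of $w$. So $w\mapsto\xi_2\wedge\xi_3$ is a quadratic map from $\ker A^1\cong\C^2$ to a fixed line with no non-trivial zero. This is impossible.
\end{proof}

We shall use two facts about spaces of 2-forms of constant rank four, proved by Manivel and Mezzetti \cite{MM}. On $\C^6$ such a space has dimension at most three. On $\C^5$ the three-dimensional ones form a single orbit, a result going back to Castelnuovo.

\begin{proof}[Proof of Theorem \ref{ThH}]
Put $H_w=\{A\in H:\iota_wA=0\}$. We have
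\begin{equation}\label{cork}
\dim H_w\le2\qquad\text{for } w\ne0 .
\end{equation}
Indeed, dimension three is excluded by Lemma \ref{free}(c). Dimension four is excluded because every $\PP^3\subset\PP(\Lambda^2\C^5)$ meets the six-dimensional Grassmannian.

By \cite{MM}, the Pfaffian does not vanish identically on $H$, so it defines a cubic surface $S\subset\PP(H)$. Choose a basis with $\sum A^\alpha\wedge A^\alpha=0$, and call $A=\sum y_\alpha A^\alpha$ {\it null} if $\sum y_\alpha^2=0$. The Pfaffian is harmonic in $y$, since
$$
\sum_\alpha\partial^2_{y_\alpha}(A\wedge A\wedge A)=6\sum_\alpha A^\alpha\wedge A^\alpha\wedge A=0 .
$$
It is therefore not divisible by $\sum y_\alpha^2$, and the null points of $S$ form a curve. Let $\Phi\subset\PP(W)$ be the union of the kernels of all forms in $S$, and let $\Sigma\subset\Phi$ be the union of the kernels of the null ones. Then $\dim\Phi\le3$ and $\dim\Sigma\le2$.

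Next we show that the closed set $\Phi_2=\{[w]:\dim H_w=2\}$ has dimension at most one. By Lemma \ref{free}(a), the map $[w]\mapsto\PP(H_w)$ from $\Phi_2$ to the set of lines on $S$ is injective. If $\dim\Phi_2\ge2$, then $S$ contains a plane all of whose lines arise in this way. The kernels of the forms in that plane are pairwise intersecting lines of $\PP(W)$. They are therefore concurrent, contrary to (\ref{cork}), or coplanar, contrary to Lemma \ref{free}(b).

The isotropic planes through $w$ form a projective space of dimension $\dim H_w$. Hence the pairs $([w],L)$, with $L$ isotropic and $w\in L$, form a set of dimension at most three over $\Sigma$ and at most four over $\Phi$. It follows that the isotropic planes for which $\PP(L)$ meets $\Sigma$ or lies in $\Phi$ form a set of dimension at most three. All isotropic planes form a set of dimension at least four, being cut out by four hyperplanes on the eight-dimensional Grassmannian. So there is an isotropic $L$ such that $\PP(L)$ misses $\Sigma$ and does not lie in $\Phi$.

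Take a basis $w,w'$ of $L$ with $T_w$ invertible. Contracting the relation with $w$ and $w'$ gives $\sum\iota_wA^\alpha\wedge\iota_{w'}A^\alpha=0$. This means that the matrix $T_w^{-1}T_{w'}$ is symmetric in the basis $A^\alpha$. It has no null eigenvector, because $\PP(L)$ misses $\Sigma$. But a complex symmetric matrix with a multiple eigenvalue has a null eigenvector: either the eigenspace has dimension at least two, or the eigenvector belongs to a non-trivial Jordan block. Hence $L$ is regular.

Finally, a space in $\mathcal V$ is free, since a decomposable form gives a relation of rank one. A free admissible space lies in $\mathcal V$ by Theorem \ref{ThR}.
\end{proof}

\subsection{The annihilating endomorphism: proof of Theorem \ref{ThX}}\label{sec:sym}

Up to scale and conjugation, $\mathcal X$ has three elements of rank at least two. The condition $A\in M_X$ says that $A(Xv,w)$ is symmetric in $v,w$, which gives the following spaces.
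\begin{itemize}
\item[I.] $X(p,q)=(p,-q)$ with $p,q\in\C^3$. Then $M_X$ consists of the forms $\sum h_{ij}\,dp_i\wedge dq_j$.
\item[II.] $X(p,q)=(q,0)$ with $p,q\in\C^3$. Then $M_X$ consists of the forms $\sum\sigma_{ij}\,dp_i\wedge dq_j+\beta$, with $\sigma$ symmetric and $\beta$ a 2-form in $dq$.
\item[III.] $X(y,z,x)=(x,0,0)$ with $x,y,z\in\C^2$. Then $M_X$ consists of the forms $\sum\sigma_{ab}\,dy_a\wedge dx_b+\beta$, with $\sigma$ symmetric and $\beta$ a 2-form in $dz,dx$.
\end{itemize}
In each case $\dim M_X=9$.

\begin{lemma}\label{kernels}
Let $H'$ be a free three-dimensional space of 2-forms on $\C^5$. The kernels of its non-zero members span $\C^5$, and an endomorphism preserving all these kernels is scalar.
\end{lemma}

\begin{proof}
Under $\Lambda^4(\C^5)^*\cong\C^5$, the kernel of $A$ is spanned by $A\wedge A$. If these squares did not span, $H'$ would have a pencil of relations. One of them would have rank at most two, contrary to Lemma \ref{free}(d). If all the kernels are eigenlines, the eigenvalue is constant because $\PP(H')$ is connected.
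\end{proof}

\begin{proof}[Proof of Theorem \ref{ThX}]
(i) As $X$ is traceless, $\Lambda^4W^*$ is dual to $\Lambda^2W^*$ as an $X$-module. So the 4-forms annihilated by $X$ form a nine-dimensional space. It contains the image of the ten-dimensional space $S^2H$, hence $H$ has a non-zero relation. (In case I this count appears in \cite{FM}.)

Suppose the relation is degenerate. By Lemma \ref{free}(a,d), its support $H'$ is three-dimensional and has a one-dimensional common kernel $\langle w\rangle$. Now $X$ preserves the kernel of every form in $M_X$. By Lemma \ref{kernels} it acts on $W/\langle w\rangle$ as a scalar, and this scalar is zero because $H'\subset M_X$. Thus $X$ has rank at most one, a contradiction. So the relation is non-degenerate, and Theorem \ref{ThH} applies.

\smallskip
(ii) {\it Uniqueness.} Use the basis (\ref{nf}), in which all $\Omega^i\neq0$. The kernel of $A^i$ is the plane
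$$
K_i=\{v:\ \theta^i(v)=e^i(v)=0,\ \iota_v\Omega^i=0\},
$$
and $K_i\cap L$ is spanned by $w_i=\partial_t-\lambda_i\partial_x$. Every $X$ with $H\subset M_X$ preserves each $K_i$. If there were two independent such $X$, some non-zero combination would satisfy $Xw_1\in L$. We show that this forces $X=0$.

Suppose the induced map $L\to W/L$ is non-zero. Its image is a line, spanned by the class of $Xw_j\in K_j$ for each $j=2,3,4$. This line is $\{e^2=e^3=e^4=0\}$, and it lies in the kernels of $\Omega^2,\Omega^3,\Omega^4$. Then all $s_{1jk}$ vanish and $\Omega^1=0$, a contradiction.

So $XL\subset L$. The four vectors $w_i$ are eigenvectors, hence $X|_L$ is a scalar $c$. For $w\in L$ and $v\in W$ we get
$$
0=A^i(w,(X+c)v)=\theta^i(w)\,e^i((X+c)v),
$$
so $(X+c)W\subset L$. If $c\ne0$, then $\ker(X+c)$ is a complement to $L$ on which every $A^i$ vanishes. This makes $A^i$ decomposable, so $c=0$.

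Now $A^i(Xv,v')=\theta^i(Xv)e^i(v')$ is symmetric, whence $\theta^i\circ X=c_ie^i$. Any three of the forms $\theta^i|_L$ satisfy a linear equation with non-zero coefficients, whereas the $e^i$ are independent. Therefore all $c_i=0$, and $X=0$.

\smallskip
{\it Existence.} We first show that spaces of type I are dense, in agreement with \cite{FM}, and then pass to the limit. Equation (\ref{quad}) is linear in the twelve $a^i_j$, with coefficients $\pm(\lambda_k-\lambda_l)s_{ikl}$ that have no common factor. So the data $(\lambda,a,s)$ form an irreducible variety $\mathcal N$ of dimension $4+12+4-1=19$. By Lemma \ref{local}, the set $\mathcal S$ of admissible spaces is the image of $GL(W)\times\mathcal N$, where $GL(W)$ parametrises coframes. Each fibre has dimension at least $17$: four for the choice of $L$, twelve for $x,t$, and one for a common rescaling of the $e^i$. Hence $\mathcal S$ is irreducible, of dimension at most $36+19-17=38$.

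Consider the pairs $(X,H)$, where $X$ is a traceless involution and $H\subset M_X$ is free and four-dimensional. A generic $\PP^3\subset\PP(M_X)$ misses the Segre fourfold of rank one matrices, so these pairs form a variety of dimension $18+20=38$. By (i) it maps to $\mathcal S$, and by uniqueness the fibres are finite. The image is therefore dense in $\mathcal S$.

Since $\PP(\mathcal X)$ is projective, the set of $H$ contained in $M_X$ for some non-zero $X\in\mathcal X$ is closed. It thus contains $\mathcal S$. Finally, if $X=w\otimes\xi$ has rank one, then $\iota_wH\subset\langle\xi\rangle$. For free $H$ this contradicts (\ref{cork}).
\end{proof}

\subsection{Systems without Riemann invariants: proof of Theorem \ref{ThA}}\label{sec:A}

By Theorems \ref{ThR} and \ref{ThX}, we have to classify the free four-dimensional subspaces of $M_X$ in cases I--III. By the uniqueness of $X$, the three cases are disjoint, and in each case every equivalence normalises the line $\C X$.

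\subsubsection*{Case I: Examples 3 and 4}

Here $H$ is a space of bilinear forms $h(p,q)$, and it is free if and only if it contains no form of rank one. Equivalences are generated by linear changes of $p$ and of $q$, and by transposition. So we are dealing with $3\times3\times4$ tensors, whose connection with six points in the plane is classical; see \cite{DK,Ng,Sh}. We need to single out the free ones.

Let $N(p)$ be the $3\times4$ matrix of the map $h\mapsto h(p,\cdot)$. Let $\Delta(p)\in H$ be the vector of its signed maximal minors, so that $N(p)\Delta(p)=0$. We claim:
\begin{equation}\label{lines}
\text{$H$ is free}\iff
\begin{array}{c}
\text{on every line $\ell\subset\PP^2$ the minors span}\\
\text{a space of dimension at least two.}
\end{array}
\end{equation}
A form of rank one in $H$ is the same as a constant kernel vector of $N$ along some line $\ell$. If there is such a vector, $\Delta|_\ell$ is proportional to it, and the span has dimension at most one. If the span has dimension exactly one, $\Delta|_\ell$ provides such a vector.

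It remains to exclude $\Delta|_\ell=0$ for free $H$. In that case $N:H\otimes\OO_\ell\to\OO_\ell(1)^3$ has constant rank two by (\ref{cork}). Its kernel has no constant sections, so has degree at most $-2$. The cokernel is then a line bundle of degree at most one, and the quotient map is given by constants. Thus there is $q\neq0$ with $h(p,q)=0$ for all $h\in H$ and $p\in\ell$. This gives $\dim H_{(0,q)}\ge3$, contrary to (\ref{cork}), and proves (\ref{lines}).

Let $H$ be free. By (\ref{lines}), the greatest common divisor of the minors has degree zero or two.

Suppose the degree is two. Then $\Delta(p)=f(p)h_p$, where $h_p$ is linear in $p$ and $h_p(p,\cdot)=0$. Hence $h_p(p',q)=\det(p,p',Tq)$ for a non-zero matrix $T$. If $T$ were singular, we could choose $p$ spanning a plane together with the image of $T$, and $h_p$ would have rank one. So we may take $T=1$, and $H$ is spanned by all skew forms and one symmetric form. The non-zero degenerate symmetric forms on $\C^3$ are exactly the symmetric parts of forms of rank one. Therefore such a space is free if and only if its symmetric form is non-degenerate. This is Example 4.

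Suppose the degree is zero. By the Hilbert--Burch theorem \cite[Ch.~3]{Eis}, the minors generate the ideal of a scheme $Z$ of length six lying on no conic, and $N$ is their syzygy matrix. Conversely, any such $Z$ has Hilbert function $1,3,6,6,\dots$. Its ideal is therefore generated by four cubics with a $3\times4$ matrix of linear syzygies, unique up to the choice of bases. The minors span a one-dimensional space on $\ell$ exactly when $Z\cap\ell$ has length at least three. So (\ref{lines}) gives precisely the schemes of Example 3. Transposition preserves Example 4, hence also the class of Example 3, where it replaces $Z$ by $Z^\vee$.

\subsubsection*{Case II: Example 5}

Write $W=E\oplus E$ with $\dim E=3$. Every non-zero 2-form in $dq$ is decomposable, so $A\mapsto\sigma$ is injective on a free space. Consider any $H$ with this injectivity. The annihilator $I_2\subset S^2E$ of its image is a pencil of conics on $\PP(E^*)$. Let $\Gamma$ be the base scheme of the pencil, and put $R=S^\bullet E/(I_2)$. Then $H$ is spanned by the components of an $R_2$-valued form
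$$
dp\wedge dq+B,\qquad B\in\Lambda^2E^*\otimes R_2,
$$
where $B$ involves $dq$ only. Define $c\in R_3$ by $dq\wedge B=c\;dq_1\wedge dq_2\wedge dq_3$.

A non-zero $A\in H$ has $A\wedge A=0$ if and only if $\sigma=\alpha\otimes\alpha$ for some $\alpha\in E^*$ and $\alpha(dq)\wedge\beta=0$. These conditions mean that $[\alpha]\in\Gamma$ and $c(\alpha)=0$. So $H$ is free if and only if $c$ vanishes nowhere on $\Gamma$. In that case $\Gamma$ contains no curve, and is a complete intersection of length four.

The normaliser of $\C X$ consists of the maps $(p,q)\mapsto(\kappa gp+Mq,gq)$. Here $g$ acts projectively on $(\Gamma,c)$, the factor $\kappa$ rescales $c$, and $M$ adds $M(dq)\wedge dq$ to $B$. The Koszul sequence
$$
E^*\otimes R_1\xrightarrow{\ dq\wedge\ }\Lambda^2E^*\otimes R_2\xrightarrow{\ dq\wedge\ }\Lambda^3E^*\otimes R_3\to0
$$
is exact, because it is exact for $S^\bullet E$ and the ideal is generated by quadrics. So $c$ is arbitrary, and it determines $B$ up to the action of $M$. The orbits of free spaces thus correspond to projective classes of pairs $(\Gamma,c)$, where $c$ is a generator of $\OO_\Gamma(3)$ taken up to scale.

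We now pass to algebras. Let $\F=H^0(\OO_\Gamma)$. Units of $\F$ have cube roots, so $c=e^3$ for a generator $e$ of $\OO_\Gamma(1)$. Using $e$, we identify $R_2$ and $R_3$ with $\F$, and $E=R_1$ with a hyperplane $\ker\tau$. Then $c=1$. If $E$ contained a non-zero ideal, it would contain a one-dimensional ideal $\C v$. The line $v=0$ would meet $\Gamma$ in length three, and would lie on every conic of the pencil. Hence $(\F,\tau)$ is a Frobenius algebra. As $c$ is given up to scale, $\tau$ is determined exactly up to
\begin{equation}\label{cube}
\tau\mapsto\tau(u\,\cdot),\qquad u\in\F,\quad u^3\in\C^* .
\end{equation}

Conversely, let $(\F,\tau)$ be a four-dimensional Frobenius algebra and $E=\ker\tau$. Since $E$ is not a maximal ideal, it contains an invertible element $v$. We have $E\cdot E=\F$. Otherwise $\tau(aEE)=0$ for some $a\neq0$, so that $aE\subset\C\cdot1$. Then $a$ is not invertible, hence $aE=0$, and $E$ is the ideal $\mathrm{Ann}(a)$, a contradiction.

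Thus the kernel of $S^2E\to\F$ is a pencil of conics. Suppose they had a common factor $v_0\in E$. The ideal $\mathrm{Ann}(v_0)$ would contain a plane of $E$ without lying in $E$, so would have dimension three. Then $v_0\F=\C v_0$ would be an ideal inside $E$, which is impossible. So the base scheme has length four. It contains $\mathrm{Spec}\,\F$, embedded by $E$, and hence coincides with it. The form $B=-v^{-1}dx\wedge dt$ has scalar $c\neq0$ and gives (\ref{frob}).

It remains to normalise $\tau$ on each local summand of dimension greater than one. On $\C[z]/(z^m)$, rescale $z$ so that $\tau(z^{m-1})=1$. The substitutions $z\mapsto z+\kappa z^{j+1}$, for $j=1,\dots,m-2$ in turn, then make $\tau(z^{m-1-j})=0$. On $\C[z_1,z_2]/(z_1^2,z_2^2)$, a rescaling and the substitutions $z_a\mapsto z_a+\kappa_az_1z_2$ give $\tau(z_1z_2)=1$ and $\tau(z_a)=0$. So $(\F,\tau)$ is determined by $\F$ and the numbers $r_j$. Transformations (\ref{cube}) multiply the $r_j$ by a common factor and by independent cube roots of unity. This is the stated criterion.

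\subsubsection*{Case III: Examples 6 and 7}

By Lemma \ref{free}(a), the kernel of $A\mapsto\sigma$ on a free $H$ is spanned by one form $A^0$, of rank four in $dz,dx$. The map is therefore onto the symmetric $2\times2$ matrices. Put $x(s)=s_1x_1+s_2x_2$ and $y(s)=s_1y_1+s_2y_2$. Then $H$ is spanned by $A^0$ and the forms
\begin{equation}\label{As}
A(s)=dy(s)\wedge dx(s)+c\,dz_1\wedge dz_2+\sum m_{ab}\,dz_a\wedge dx_b+k\,dx_1\wedge dx_2,
\end{equation}
where $c,m_{ab},k$ are quadratic forms in $s$. The normaliser of $\C X$ consists of the maps
$$
x\mapsto gx,\qquad z\mapsto hz+Mx,\qquad y\mapsto\kappa gy+M'z+M''x .
$$
The shift $M''$ removes $k$. The shift $M'$ adds $\ell_a(s)(s_1,s_2)$ to $(m_{a1},m_{a2})$, with arbitrary linear forms $\ell_a$. So the $m_{ab}$ matter only through the cubics $F_a=s_2m_{a1}-s_1m_{a2}$, which are arbitrary. They appear in
$$
dx(s)\wedge A(s)=c\,dx(s)\wedge dz_1\wedge dz_2+(F_1\,dz_1+F_2\,dz_2)\wedge dx_1\wedge dx_2 .
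$$
In any space of this shape, a decomposable form has $\sigma$ of rank one, so equals $A(s)+\nu A^0$ with $s\ne0$. Such a form is decomposable exactly when its product with $dx(s)$ vanishes. There are two subcases.

\smallskip
{\it The form $A^0$ contains $dz_1\wedge dz_2$.} Shifting and rescaling $z$ gives $A^0=dz_1\wedge dz_2-dx_1\wedge dx_2$. Subtracting multiples of $A^0$ from $A(s)$ gives $c=0$. Then $H$ is free if and only if $F_1,F_2$ are coprime. The transformations preserving this normalisation have $M=0$ and $\det h=\det g$. Together with $\kappa$, they produce all linear changes of $s$ and of the basis $F_1,F_2$. So the $GL_2$-orbit of the pencil is a complete invariant.

We check that Example 6 realises a given pencil. The coordinates on $W$ are $(x_1,x_2)=(x,t)$ and the third derivatives of $f$, which we identify with cubics in $\xi=(\partial_x,\partial_t)$. Put $z_a=F_a(\xi)$. The space $H$ is spanned by $A^0$ and the forms $d(\xi_1Q)\wedge dx_1+d(\xi_2Q)\wedge dx_2$, with $Q$ quadratic in $\xi$. Since $F_1,F_2$ are coprime, the B\'ezoutians
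$$
Q_s(\xi)=\frac{F_2(s)F_1(\xi)-F_1(s)F_2(\xi)}{s_2\xi_1-s_1\xi_2}
$$
span all quadratics. The identity $s_2\xi_1Q_s-s_1\xi_2Q_s=F_2(s)z_1-F_1(s)z_2$ shows that $\xi_bQ_s\equiv s_b\,y(s)$ modulo $z_1,z_2$, with $y(s)$ linear in $s$. Then $y,z$ span all cubics, and $Q=Q_s$ gives (\ref{As}) with $c=0$ and with the cubics $(F_2,-F_1)$, as required.

\smallskip
{\it The form $A^0$ does not contain $dz_1\wedge dz_2$.} A change of $z$ gives $A^0=dz_1\wedge dx_1+dz_2\wedge dx_2$. Adding $\nu(s)A^0$ to $A(s)$ adds $\nu(s)(s_2,-s_1)$ to $(F_1,F_2)$. So only $c$ and the quartic $G=s_1F_1+s_2F_2$ matter, and $H$ is free if and only if $c$ and $G$ have no common root. In particular $c\neq0$.

A shift $z\mapsto z+Mx$ with $M$ symmetric preserves $A^0$. It adds to $G$ the product
$$
c\cdot(2M_{12}s_1s_2-M_{22}s_1^2-M_{11}s_2^2),
$$
whose second factor is an arbitrary quadratic. Rescalings of $y$ and $z$ rescale $c$ and $G$ independently, and linear changes of $s$ are available.

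If $c$ has a double root, we reduce to $c=-s_1^2$ and $G=s_2^4+\beta s_1s_2^3$, and remove $\beta$ by $s_2\mapsto s_2-\beta s_1/4$. If $c$ has distinct roots, we reduce to $c=-s_1s_2$ and $G=s_2^4-s_1^4$. The multiplicity of the roots of $c$ is invariant, so there are exactly two orbits.

These are the two systems of Example 7. Their spaces are spanned by $db^i\wedge dx+db^{i+1}\wedge dt$, $i=1,2,3$, and one further form. They take the above normal forms with $(x_1,x_2)=(x,t)$ and the following choices:
$$
\begin{array}{lll}
\text{(a)} & db^4\wedge dx-db^1\wedge db^2, & (y_1,y_2,z_1,z_2)=(b^4,b^3,b^1,b^2);\\[2pt]
\text{(b)} & db^4\wedge dx+db^1\wedge dt-db^2\wedge db^3, & (y_1,y_2,z_1,z_2)=(b^1,b^4,b^2,b^3).
\end{array}
$$
This completes the proof of Theorem \ref{ThA}. \qed

\subsection{Systems with Riemann invariants: proof of Theorem \ref{ThB}}\label{sec:B}

{\it Four Riemann invariants.} In (\ref{nf}) we have $A^i=df_i\wedge dg_i$, with $df_i=\theta^i$ and $dg_i=e^i$. The functions $f_i,g_i$ embed $W$ in $(\C^2)^4$. Let $K$ be the two-dimensional quotient, and let $T_i:\C^2\to K$ be the four induced maps. The $A^i$ are the only decomposable forms of $H$. So the orbit of $H$ determines, and is determined by, the unordered quadruple of subspaces $\mathrm{im}\,T_i\subset K$ up to $GL(K)$.

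The vectors $T_i(1,0)$ are pairwise independent. Indeed, a linear dependence between two of them would give a non-zero vector of $L$ on which two of the $\theta^i$ vanish. Hence $k$ of the subspaces are distinct lines, and the others equal $K$. This gives Example 1 and the stated invariants.

Conversely, given such subspaces, choose coordinates in each $\C^2$ so that the vectors $T_i(1,0)$ are pairwise independent. Then $L=\{g_1=\dots=g_4=0\}\subset W$ is an isotropic plane, and $\chi_L=f_1f_2f_3f_4$ has distinct roots. As $\sum A^i\wedge A^i=0$, the space is admissible.

\medskip\noindent
{\it One Riemann invariant.} Let $A^4$ be the decomposable form. The space $H'=\langle A^1,A^2,A^3\rangle$ is free. It is determined by $H$, being the support of the only relation of rank three. By Lemma \ref{free}, it has a one-dimensional common kernel $\langle w\rangle$. The four forms (\ref{nf}) have no common kernel, so $A^4=dv\wedge\alpha$, where $v(w)=1$ and $0\ne\alpha\in(W/\langle w\rangle)^*$.

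Equations (\ref{trans}) are the components of the third transvectant of binary quartics. They define an $SL_2$-invariant space, which is free because its highest weight vector has rank four. By the uniqueness quoted from \cite{MM}, we may assume that this space is $H'$. So $H$ is as in Example 2.

A projective automorphism of $H'$ preserves its unique relation, hence acts on $\PP(H')$ through $PO_3=PGL_2$. By Lemma \ref{kernels}, it is trivial if this action is trivial. The group of these automorphisms is therefore $PGL_2$, and the orbit of the quartic $\alpha$, up to scale, is a complete invariant.

Conversely, let $\alpha\ne0$. Adding $A^4\wedge A^4$ to the relation of the WDVV system gives a non-degenerate relation. The kernels of $H'$ form an irreducible surface spanning $\PP^4$, which meets the hyperplane $\alpha=0$ in a curve. By Lemma \ref{free}(a), each point of this curve lies on a one-parameter family of isotropic planes of $H'$. The congruence of (\ref{wdvv}) has three parameters. So at a generic plane of it the three characteristic roots are distinct, and $\alpha$ vanishes at none of them. Lift this plane to $W$ by setting $v=0$. Its quartic $\chi_L$ is the product of $\alpha$ and the characteristic cubic, so the lift is regular. Finally, $H$ has exactly one decomposable form: if it had four, no relation could have free support. \qed

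\section{Concluding remarks}

Theorems \ref{ThA} and \ref{ThB} extend the classification of \cite{FPV} from $n\le3$ to $n=4$, under the same assumptions. The following questions are not addressed here.
\begin{itemize}
\item Determine the real forms of Examples 1--7, and the domains in which their characteristic speeds are real.
\item Classify four-component Hamiltonian systems whose characteristic speeds are everywhere multiple. By Theorem \ref{ThH}, their spaces $H$ must contain decomposable forms.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AF1} S.I. Agafonov, E.V. Ferapontov, Systems of conservation laws from the point of view of the projective theory of congruences, Izv. Math. {\bf 60} (1996), 1097--1122.

\bibitem{AF3} S.I. Agafonov, E.V. Ferapontov, Integrable four-component systems of conservation laws and linear congruences in $\PP^5$, Glasgow Math. J. {\bf 47A} (2005), 17--32.

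\bibitem{DK} I. Dolgachev, M. Kapranov, Schur quadrics, cubic surfaces and rank 2 vector bundles over the projective plane, Ast\'erisque {\bf 218} (1993), 111--144.

\bibitem{Eis} D. Eisenbud, The Geometry of Syzygies, Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem{EP} D. Eisenbud, S. Popescu, The projective geometry of the Gale transform, J. Algebra {\bf 230} (2000), 127--173.

\bibitem{FM} E.V. Ferapontov, L. Manivel, On a class of spaces of skew-symmetric forms related to Hamiltonian systems of conservation laws, arXiv:1810.12216.

\bibitem{FPV16} E.V. Ferapontov, M.V. Pavlov, R.F. Vitolo, Towards the classification of homogeneous third-order Hamiltonian operators, Int. Math. Res. Not. (2016), 6829--6855; arXiv:1508.02752.

\bibitem{FPV} E.V. Ferapontov, M.V. Pavlov, R.F. Vitolo, Systems of conservation laws with third-order Hamiltonian structures, Lett. Math. Phys. {\bf 108} (2018), 1525--1550; arXiv:1703.06173.

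\bibitem{LLOV} X. Luo, R. La Scala, S. Opanasenko, R. Vitolo, Hamiltonian systems of conservation laws and bilinear commutation varieties, arXiv:2612.05517.

\bibitem{MM} L. Manivel, E. Mezzetti, On linear spaces of skew-symmetric matrices of constant rank, Manuscripta Math. {\bf 117} (2005), 319--331; arXiv:math/0410520.

\bibitem{Ng} K.O. Ng, The classification of $(3,3,4)$ trilinear forms, J. Korean Math. Soc. {\bf 39} (2002), 821--879.

\bibitem{Sh} C. Sherratt, The GIT of $4\times3\times3$ tensors (determinantal cubic surfaces), arXiv:2609.28497.

\end{thebibliography}

\end{document}
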